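\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Almost uniform differentiability of operator functions]
{Maximal inequalities and higher order almost uniform differentiability of operator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A55, 46L52, 47B10, 42B25}
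\keywords{Differentiation of operator functions, noncommutative maximal inequalities, almost uniform convergence}

\begin{abstract}
We study $t\mapsto f(A+tK)$, for selfadjoint $A$ and $K$ with $K$ in a noncommutative $L^p$-space, in the pointwise sense of noncommutative integration. If $p>\max(n,2)$ and $f^{(n)}$ is bounded, we prove that the Taylor remainders of order $n$, divided by $t^n$, are all dominated in the operator order by one element of $L^{p/n}$. This is a maximal form of the estimates of Potapov--Sukochev and Potapov--Skripka--Sukochev, and it is new for Schatten classes. For a finite trace, we deduce that $f(A+tK)$ has a bilaterally almost uniform Taylor expansion of order $n$ whenever the bounded Borel function $f$ has a Taylor expansion of order $n$ almost everywhere for the spectral distribution of $A$. Both results fail for $p<\max(n,2)$. At first order, the second one holds exactly when $p\geq2$.
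\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a von Neumann algebra on a Hilbert space $\mathcal H$, with a normal faithful semifinite trace $\tau$. Let $A$ be a selfadjoint operator affiliated with $\M$, let $K=K^*\in L^p(\M)$ and let $f:\R\to\R$. We consider
$$
\varphi:t\in\R\mapsto f(A+tK).
$$
If $\M$ is commutative, the differentiability of $\varphi$ in $L^p$ follows from two pointwise facts. The difference quotients converge almost everywhere when $f$ is differentiable at almost every value of $A$, and they are dominated by $\|f'\|_\infty|K|$ when $f$ is Lipschitz. In this paper we prove noncommutative versions of these two facts, at every order.

The differentiation of operator functions goes back to \cite{DK}. In the operator norm, $f\in C^1$ is not enough \cite{Far}, and sufficient conditions of every order are expressed in Besov classes \cite{Pel}. For $1<p<\infty$, the theory rests on the $L^p$-boundedness of multiple operator integrals of divided differences, proved in \cite{PS} at first order and in \cite{PSS} at higher order. Differentiability in the Schatten class $\Sc^p$ was obtained in \cite{KPSS} at first order and in \cite{LMS} for $f\in C^n$. Coine \cite{Coine} removed the continuity of $f^{(n)}$: it suffices that the derivatives up to order $n$ exist everywhere and are bounded. For general $\M$, see \cite{dPS} and the recent paper \cite{CCGP}, which treats $f\in C^n$ with bounded derivatives. All these results concern convergence in norm.

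The noncommutative substitute for almost everywhere convergence is uniform convergence after compression by a projection whose complement has small trace. The substitute for a maximal function is a common majorant in the operator order. These notions are well understood for martingales and ergodic means \cite{Yea,Jun,JX} and for linear singular integrals \cite{HLX}. Maximal inequalities for double operator integrals whose symbols depend on the difference of the variables appear in \cite{HWWX}, and a multilinear Doob inequality in \cite{HLRW}. We know of no such result for the difference quotients of $\varphi$. They are neither linear nor positive in $K$, and without positivity the Marcinkiewicz theorem for maximal inequalities fails \cite{CR}.

We prove three theorems. Let $R_n(t;f)$ be the difference between $\varphi(t)$ and its Taylor polynomial of degree $n-1$ at $0$. First, if $\max(n,2)<p<\infty$ and $f^{(n)}$ is bounded, there is a single positive operator $a$ such that
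\begin{equation}\label{intro}
-|t|^na\leq R_n(t;f)\leq|t|^na\quad(t\in\R),\qquad
\|a\|_{p/n}\leq c_{p,n}\|f^{(n)}\|_\infty\|K\|_p^n .
\end{equation}
For example, if $A$ is bounded, $f$ is Lipschitz and $K\in\Sc^p$ with $2<p<\infty$, one $a\in\Sc^p$ satisfies $\pm(f(A+tK)-f(A))\leq|t|a$ for all $t$. Taking norms in \eqref{intro} gives back, in this range, the remainder estimates of \cite{PS,PSS,Coine}.

Second, suppose that $\tau$ is finite and that $f$ is only bounded and Borel. If $f$ has a scalar Taylor expansion of order $n$ at almost every point for the spectral distribution of $A$, then $\varphi$ has a bilaterally almost uniform Taylor expansion of order $n$ at $0$. For continuous $f$ this hypothesis is already necessary in the commutative case. Thus no operator-theoretic smoothness condition remains in the pointwise theory. The theorem covers monotone functions, convex functions, and spectral projections without a spectral gap.

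Third, both statements fail for $p<\max(n,2)$. At first order, almost uniform differentiability holds for perturbations in $L^2$ and in no $L^p$ with $p<2$, although the norm theory is valid for all $1<p<\infty$. We do not settle the second statement at $p=n\geq2$, nor \eqref{intro} at $(n,p)=(1,2)$.

The proof of \eqref{intro} splits $f$ at a frequency adapted to $t$, as in \cite{AP}. Since $K$ has no single size, the splitting has to depend on the vectors against which the remainder is tested. We measure these vectors in a scale of norms built by Rubio de Francia's iteration, and we sum the resulting block estimates in the manner of \cite{JX}. The main ingredient is an asymmetric maximal inequality for truncated multiple operator integrals, proved in Section \ref{MOI} by dyadic methods. For multilinear singular integrals on $L^p(\M)$ without truncation, see \cite{DLMV}. The passage to Borel functions follows the classical scheme of Marcinkiewicz and Calder\'on--Zygmund \cite[Chapter VIII]{Stein}, with an additional argument on supports.

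We write $L^0(\M)$ for the $\tau$-measurable operators, with the topology of convergence in measure \cite{FK}. The spectral projection of $A$ on a set $I$ is $P_I$, and $\|g\|_{BV}$ is the supremum norm of $g$ plus its total variation. The symbol $\lesssim$ hides constants depending only on $n$ and on the exponents involved. We always assume that $A\in L^0(\M)$ or that $K$ is bounded, so that $A+tK$ is selfadjoint. This is automatic if $\M=\mathcal B(\mathcal H)$ or if $\tau$ is finite.

\section{Multiple operator integration}\label{MOI}

\subsection{Multiple operator integrals and resolvents}

Fix a real even Schwartz function $\Psi$ whose Fourier transform has compact support and equals $1$ near $0$. For a real Schwartz function $f$, put
$$
F_m=f*2^{-m}\Psi(2^{-m}\,\cdot),\qquad f_j=F_j-F_{j+1}\qquad(j,m\in\Z).
$$
These functions are entire, $f=\sum_jf_j$ and $F_m=\sum_{j\geq m}f_j$. Let $C_j$ be the oriented boundary of the strip $|\mathrm{Im}\,\zeta|\leq2^j$ and let $M_j$ be the supremum of $|f_j|$ on this strip. For every $k\geq0$ we have the standard estimates
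\begin{equation}\label{LP}
\begin{gathered}
M_j\lesssim2^{jk}\|f^{(k)}\|_\infty,\qquad
\int_{C_j}|f_j|\,|d\zeta|\lesssim2^{jk}\|f^{(k)}\|_1,\\
|F_m^{(k)}(\zeta)|\lesssim\|f^{(k)}\|_\infty\quad\text{if }|\mathrm{Im}\,\zeta|\lesssim2^m.
\end{gathered}
\end{equation}
Let $\Gamma(\phi)$ be the multiple operator integral associated with $A,\dots,A$ and a symbol $\phi$, evaluated at $(K,\dots,K)$. Put $D_0(f)=f(A)$ and $D_k(f)=\Gamma(f^{[k]})$, where $f^{[k]}$ is the divided difference. By Cauchy's formula and \cite[Lemma 3.5]{PSS}, for $1\leq k\leq p$,
\begin{equation}\label{Dk}
D_k(f)=\sum_j\frac1{2\pi i}\int_{C_j}f_j(\zeta)(\zeta-A)^{-1}\big(K(\zeta-A)^{-1}\big)^k\,d\zeta,
\end{equation}
with absolute convergence in $L^{p/k}(\M)$. By \cite[Theorem 5.3]{PSS},
\begin{equation}\label{PSS}
\|D_k(f)\|_{p/k}\lesssim\|f^{(k)}\|_\infty\|K\|_p^k\qquad(1\leq k<p<\infty),
\end{equation}
so $D_k$ extends by continuity to $C_c^k(\R)$. The Taylor remainders are
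$$
R_n(t;f)=f(A+tK)-\sum_{k<n}t^kD_k(f).
$$

We call $(\M,A,K)$ \emph{elementary} if $\tau(1)<\infty$, $A$ has finite spectrum and $K$ is bounded. In that case $\Gamma(\phi)$ is the finite sum of the operators $\phi(x_0,\dots,x_n)P_{\{x_0\}}KP_{\{x_1\}}\cdots KP_{\{x_n\}}$.

\begin{remark}\label{reduction}
Let $f$ be a Schwartz function, $n<p$ and $1<q<\infty$. Consider a family $\mathcal X$ of real multiples of the operators $R_n(t;f)$, $R_{n+1}(t;f)$ or $D_n(F_m)$. To find $a\in L^q(\M)_+$ with $\pm X\leq a$ for all $X\in\mathcal X$ and $\|a\|_q\leq C\|K\|_p^{p/q}$, it is enough to treat the elementary case with a uniform $C$.

Indeed, such a bound passes to the limit whenever each $X$ converges in $\M+L^1(\M)$: take a weak cluster point of the majorants and test against positive elements of $\M\cap L^1(\M)$. First replace $K$ by $K1_{[1/i,i]}(|K|)$, which tends to $K$ in $L^p(\M)$. Then replace $A$ by finitely valued functions of $A$ converging to it in the norm resolvent sense. Convergence follows from \eqref{Dk}, its analogue for $f(A+tK)$ and the resolvent identity. Finally, the sum of the range projections of the $P_{\{x\}}K$ has finite trace, commutes with $A$ and supports $\mathcal X$.
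\end{remark}

\subsection{Majorants and weights}

In the rest of this section $(\M,A,K)$ is elementary. For a finite family $y=(y_Q)$ and independent random signs $\omega_Q$, put
$$
\Rad_s(y)=\Big(\mathbf E\Big\|\sum\omega_Qy_Q\Big\|_s^s\Big)^{1/s}.
$$
The row and column norms of $y$ are $\|(\sum y_Qy_Q^*)^{1/2}\|_s$ and $\|(\sum y_Q^*y_Q)^{1/2}\|_s$. We use three known results, where $1<s<\infty$ and $(\E_j)$ is an increasing sequence of trace preserving conditional expectations.
\begin{enumerate}
\item[(D)] For $x\geq0$ there is $V$ with $\E_jx\leq V$ for all $j$ and $\|V\|_s\lesssim\|x\|_s$ \cite{Jun}.
\item[(K)] $\Rad_s$ is equivalent to the maximum of the row and column norms if $s\geq2$, and to the norm of the sum of the row and column spaces if $s\leq2$ \cite{LPP}.
\item[(B)] If $s\geq2$, the norm in $L^s$ of a sum of martingale differences is equivalent to the maximum of their row and column norms \cite{PX}.
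\end{enumerate}
If $x$ is bounded in (D), we may assume $\|V\|_\infty\leq2\|x\|_\infty$. It suffices to replace $V$ by $2V(1+V/\|x\|_\infty)^{-1}$ and use operator monotonicity.

We apply (D) in two situations. A dyadic grid $(\mathcal D_j)$, where $\mathcal D_j$ consists of intervals of length $2^j$, gives $\E_jx=\sum_{I\in\mathcal D_j}P_IxP_I$. A finite chain of projections $q_1\leq\dots\leq q_N=1$ gives
$$
\E_jx=q_jxq_j+\sum_{i>j}(q_i-q_{i-1})x(q_i-q_{i-1}),
$$
so (D) provides a common majorant of the $q_jxq_j$. By Abel summation, $g(A)$ is a combination of the projections $P_{(-\infty,\lambda]}$ with coefficients of $\ell^1$-norm at most $\|g\|_{BV}$.

\begin{lemma}\label{Rbound}
Let $1<s<\infty$ and $\|g_Q\|_{BV}\leq1$. The maps $(y_Q)\mapsto(g_Q(A)y_Q)$ and $(y_Q)\mapsto(y_Qg_Q(A))$ have norm $\lesssim1$ for the row norm, the column norm and $\Rad_s$.
\end{lemma}

\begin{proof}
By convexity and by taking adjoints, it suffices to treat left multiplication by projections $q_Q$ from a chain. The column estimate is trivial, and so is the row estimate for $s=2$. If $s>2$ and $x\geq0$ belongs to the dual of $L^{s/2}$, then (D) gives
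$$
\sum\tau(xq_Qy_Qy_Q^*q_Q)\leq\tau\Big(V\sum y_Qy_Q^*\Big),
$$
which is the row estimate. The case $s<2$ follows by duality, and (K) gives the estimate for $\Rad_s$.
\end{proof}

For $\zeta\in C_j$ we write $y=2^j$ and $r=r(\zeta)=y(\zeta-A)^{-1}$.

\begin{lemma}\label{weight}
Let $1<s<\infty$ and $x\in\M_+$ with $\|x\|_s\lesssim1$. There is an invertible $W\in\M$ with $W\geq x$ and $\|W\|_s\lesssim1$ such that, for $0\leq\alpha\leq1$, the norm $|\xi|=\|W^{\alpha/2}\xi\|$ on $\mathcal H$ satisfies
\begin{equation}\label{A1}
|g(A)\xi|\lesssim\|g\|_{BV}|\xi|,\quad
\sum_{I\in\mathcal D_j}|P_I\xi|^2\lesssim|\xi|^2,\quad
\int_{C_j}|r\xi|^2\frac{|d\zeta|}y\lesssim|\xi|^2 .
\end{equation}
Here $(\mathcal D_j)$ is the standard dyadic grid.
\end{lemma}

\begin{proof}
Let $x_0=x+\tau(1)^{-1/s}$. Using (D), let $x_{i+1}$ majorize all $\E_jx_i$ and all $qx_iq$, where $q=P_{(-\infty,\lambda]}$, with control of both the $L^s$-norm and the operator norm. For a large constant $C$, the operator $W=\sum C^{-i}x_i$ satisfies $qWq\leq CW$ and $\E_jW\leq CW$. The same holds for $W^\alpha$, by interpolation and operator concavity respectively. This gives the first two estimates.

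For the third, split $r$ according to the sets $|\lambda-\mathrm{Re}\,\zeta|<y$ and $2^{k-1}y\leq|\lambda-\mathrm{Re}\,\zeta|<2^ky$, $k\geq1$. The $k$th piece has $BV$-norm $\lesssim2^{-k}$. Its contribution to $|r\xi|$ is therefore $\lesssim2^{-k}\sum|P_I\xi|$, where $I\in\mathcal D_{j+k}$ is within $2^ky$ of $\mathrm{Re}\,\zeta$. This has norm $\lesssim2^{-k/2}|\xi|$ in $L^2(|d\zeta|/y)$, and we sum over $k$.
\end{proof}

Suppose $\|K\|_p=1$ and $p>2$. Apply Lemma \ref{weight} to $K^2$ in $L^{p/2}$ to get $W_1$, and put $W_\beta=W_1^\beta$ for $0\leq\beta\leq1$. For $1<\beta<p/2$, obtain $W_\beta$ inductively by applying the lemma to $KW_{\beta-1}K$ in $L^{p/2\beta}$. Only finitely many $\beta$ will be used. Then $\|W_\beta^{1/2}\|_{p/\beta}\lesssim1$, and the norms $|\xi|_\beta=\|W_\beta^{1/2}\xi\|$ satisfy \eqref{A1}. Moreover,
\begin{equation}\label{scale}
|K\xi|_\beta\leq|\xi|_{\beta+1},\qquad
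|\ip{K\xi}\eta|\leq|\xi|_\alpha|\eta|_{1-\alpha}\quad(0\leq\alpha\leq1),
\end{equation}
the second inequality because $|K|^{2\alpha}\leq W_1^\alpha$.

\subsection{A maximal inequality for truncated integrals}

Assume that
\begin{equation}\label{range}
\max(n,2)<p<\infty\qquad\text{or}\qquad(n,p)=(1,2).
\end{equation}
Fix $0<\eps<1/2$ with $n+2\eps<p$, and put $\beta=n/2+\eps$, $\gamma=n/2-\eps$. For a bounded family $\mathcal X\subset\M$, let $\mathcal N(\mathcal X)$ be the infimum of $\|a\|_{p/\gamma}\|b\|_{p/\beta}$ over the $a,b\in\M$ such that
$$
|\ip{X\xi}\eta|\leq\|b\xi\|\,\|a\eta\|\qquad(X\in\mathcal X,\ \xi,\eta\in\mathcal H).
$$
This is an asymmetric maximal norm as in \cite{Jun}. It satisfies the triangle inequality because $2\beta,2\gamma<p$. Since $\tau(1)<\infty$, it is continuous for the supremum norm, so Minkowski's integral inequality applies to it.

\begin{proposition}\label{trunc}
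If $\|K\|_p=1$ and $\|f^{(n)}\|_\infty\leq1$, then $\mathcal N\big((D_n(F_m))_{m\in\Z}\big)\lesssim1$.
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition of the symbol.}
A box of level $l$ is a set $B=I_0\times\dots\times I_n$ with $I_i=2^l[k_i,k_i+1)$, $k_i\in\Z$. It is \emph{narrow} if $\max k_i-\min k_i\leq n$. It is a \emph{Whitney box} if it is not narrow but its parent is. The parent of a narrow box is narrow. Hence $\R^{n+1}$ is the disjoint union of the narrow boxes of level $m$ and the Whitney boxes of level at least $m$. Only finitely many Whitney boxes meet $\sigma(A)^{n+1}$. With $h_{l,0}=F_l$ and $h_{l,\nu}=f_{l-\nu}$ for $\nu\geq1$, we get
\begin{equation}\label{decomp}
D_n(F_m)=\sum_{\substack{B\text{ narrow}\\\text{of level }m}}\Gamma(1_BF_m^{[n]})
+\sum_{\nu\geq0}\ \sum_{l\geq m+\nu}\ \sum_{\substack{B\text{ Whitney}\\\text{of level }l}}\Gamma(1_Bh_{l,\nu}^{[n]}).
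\end{equation}

Let $B$ be narrow or Whitney, of level $l$. Let $Q$ be an interval with left endpoint $x_Q$ and length $|Q|\approx2^l$ containing all the $I_i$. Cauchy's formula in the variable $z=(\zeta-x_Q)/|Q|$ gives
\begin{equation}\label{cauchy}
\begin{gathered}
\Gamma(1_Bh_{l,\nu}^{[n]})=\int c_Q(z)Z_Q(z)\frac{|dz|}\sigma,\\
Z_Q=g_0Kg_1\cdots Kg_n,\qquad g_i=\sigma P_{I_i}\Big(z-\frac{A-x_Q}{|Q|}\Big)^{-1}.
\end{gathered}
\end{equation}
For $\nu\geq1$, we take $\sigma=2^{l-\nu}/|Q|$ and integrate over the lines $\mathrm{Im}\,z=\pm\sigma$. For $\nu=0$, we take $\sigma=1$ and integrate over $|z|=2$, after subtracting from $F_l$ its Taylor polynomial of degree $n-1$ at $x_Q$. In both cases $|c_Q|\lesssim1$ by \eqref{LP}. As a function of $A$, the factor $g_i$ has $BV$-norm
\begin{equation}\label{BV}
\lesssim\sigma/\dist\big(z,(I_i-x_Q)/|Q|\big)\leq1.
\end{equation}

\emph{Step 2: narrow boxes.}
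Write $\beta=k+\alpha$ and $\gamma=k'+1-\alpha$, where $0<\alpha<1$ and $k+k'=n-1$. By \eqref{A1} and \eqref{scale},
$$
|\ip{Z_Q\xi}\eta|\lesssim|P_{I_n}\xi|_\beta\,|P_{I_0}\eta|_\gamma .
$$
Each interval occurs in boundedly many narrow boxes of level $m$. By the Cauchy--Schwarz inequality and \eqref{A1}, the first sum in \eqref{decomp} has $\mathcal N$-norm $\lesssim1$. If $(n,p)=(1,2)$, use instead the weights given by Lemma \ref{weight} for $|K|^{2\beta}$ and $|K|^{2\gamma}$.

\emph{Step 3: Whitney boxes and martingales.}
Consider the two grids formed by the intervals $2^j([0,1)+k+(-1)^j\theta)$, $k\in\Z$, for $\theta\in\{0,1/3\}$. Every interval shorter than $2^j/3$ lies in an interval of length $2^j$ of one of them. Fix an integer $c$ with $2^c>6(n+1)$. For each Whitney box of level $l$, choose $Q$ of length $2^{l+c}$ in one of the two grids. We sort the boxes into boundedly many classes according to the grid, the residue of $l$ modulo $c$ and the intervals $(I_i-x_Q)/|Q|$. From now on we fix a class. Its boxes are indexed by $Q$, and $\E_j$ refers to its grid.

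Call the pair $(i-1,i)$ the $i$th input edge, and $(n,0)$ the output edge. An edge is \emph{long} if its two intervals $I,J$ are at distance at least $2^l$. These edges form a cycle, and $\max k_i-\min k_i>n$. So each of the two arcs joining the minimum to the maximum contains a long edge. In particular there are two long edges, and some input edge, say the $i$th, is long.

For a long edge, $P_IxP_J$ is fixed by $\E_{l+c}$ and annihilated by $\E_l$. We claim that
\begin{align}
\Rad_s\big((P_IxP_J)_Q\big)&\lesssim\|x\|_s&&(2\leq s<\infty),\label{anal}\\
\Big\|\sum_QP_Iy_QP_J\Big\|_s&\lesssim\Rad_s\big((P_Iy_QP_J)_Q\big)&&(1<s<\infty).\label{synth}
\end{align}
Indeed, put $x_l=(\E_{l+c}-\E_l)x$. By (B) and (K), the family $(P_Qx_lP_Q)_Q$ has $\Rad_s$-norm $\lesssim\|x\|_s$. Since $P_IxP_J=P_I(P_Qx_lP_Q)P_J$, Lemma \ref{Rbound} gives \eqref{anal}. Inequality \eqref{synth} follows from (B) and (K) for $s\geq2$, and from \eqref{anal} by duality for $s<2$.

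Put $d_Q(z)=g_{i-1}Kg_i$ and $\Delta(z)=\Rad_p((d_Q(z))_Q)$. We show that, for some $\vartheta>0$,
\begin{equation}\label{gain}
\int\Delta(z)\frac{|dz|}\sigma\lesssim\sigma^\vartheta .
\end{equation}
For $\nu=0$ this is clear from \eqref{anal}, so let $\nu\geq1$. By \eqref{BV} and \eqref{anal}, $\Delta(z)\lesssim\sigma^2/|z|^2$ for $|z|>3$. On $|z|\leq3$, consider the linear map
$$
x\mapsto\sum_Q\omega_Qg_{i-1}xg_i,
$$
from $L^s(\M)$ to the $L^s(\M)$-valued $L^s$-space in $(z,\omega)$. The point $z$ is at distance $\gtrsim1$ from one of the two rescaled intervals. By \eqref{BV} and \eqref{anal}, the map has norm $\lesssim\sigma$ for $s=2p$. For $s=2$ it has norm $\lesssim\sigma^{3/2}$, by orthogonality and because
$$
\int\frac{\sigma^4\,|dz|}{|z-\lambda|^2|z-\lambda'|^2}\lesssim\sigma^3
\qquad(\lambda,\lambda'\in\R,\ |\lambda-\lambda'|\gtrsim1).
$$
By interpolation, its norm for $s=p$ is $\lesssim\sigma^{1+\vartheta}$ with $0<\vartheta\leq1/2$. H\"older's inequality gives \eqref{gain}.

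Since $\sigma\approx2^{-\nu}$, it remains to prove, for fixed $\nu$ and $z$, that the tails
$$
S_m=\sum_{Q\text{ of level }l\geq m}c_QZ_Q
$$
satisfy $\mathcal N((S_m)_m)\lesssim\Delta(z)$. Here the level of $Q$ is that of its box.

\emph{Step 4: the output edge is long.}
We build $Z_Q$ from $d_Q$ by multiplying alternately by $K$ and by the $g$'s. All the exponents that occur are at least $p/n>1$. H\"older's inequality and Lemma \ref{Rbound} give $\Rad_{p/n}((Z_Q))\lesssim\Delta(z)$. By \eqref{synth}, $S=\sum c_QZ_Q$ satisfies $\|S\|_{p/n}\lesssim\Delta(z)$. Each tail has the form $S-\E_jS$. Factor $S=a^*b$ with $\|a\|_{p/\gamma}\|b\|_{p/\beta}=\|S\|_{p/n}$. Then
$$
|\ip{\E_j(S)\xi}\eta|^2\leq\ip{\E_j(b^*b)\xi}\xi\,\ip{\E_j(a^*a)\eta}\eta,
$$
and we apply (D) to $b^*b\in L^{p/2\beta}$ and $a^*a\in L^{p/2\gamma}$.

\emph{Step 5: the output edge is not long.}
There are then two long input edges $i<i'$. The part of $Z_Q$ from the $i$th to the $i'$th factor $K$ contains $h=i'-i+1\leq n$ factors $K$. We cut $Z_Q=Y_QY_Q'$ in the middle of this part. If $h$ is odd, the central $K$ is first written as $|K|^{1/2}\cdot\operatorname{sgn}(K)|K|^{1/2}$. Repeating a spectral projection at the cut if $h=2$, we arrange that $Y_Q$ contains $d_Q$ and that $Y'_Q$ contains $P_{I_{i'-1}}KP_{I_{i'}}$.

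Starting from $d_Q$ and multiplying on the right up to the cut, we control $\Rad_{2p/h}$. As $2p/h>2$, we control the row norm. The other factors of $Y_Q$ are multiplied on the left, which is allowed for the row norm by H\"older's inequality and Lemma \ref{Rbound}. We treat $Y'_Q$ symmetrically, starting from \eqref{anal}. Put $n_1=i-1+h/2$ and $n_2=n-n_1$. The row $Y=(c_QY_Q)$ and the column $Y'=(Y'_Q)$ then satisfy
$$
\|Y\|_{p/n_1}\lesssim\Delta(z),\qquad\|Y'\|_{p/n_2}\lesssim1.
$$
Moreover $S_m=Yq_mY'$, where $(q_m)$ is a chain of diagonal projections in a matrix algebra over $\M$.

Since $2n_2$ is an integer, $n_2\neq\beta$. Suppose that $n_2>\beta$. Write $Y'=Ub$ with $b=|Y'|^{\beta/n_2}$, so that $\|b\|_{p/\beta}\lesssim1$ and $\|U\|_{p/(n_2-\beta)}\lesssim1$. As $n_2-\beta<\gamma<p/2$, (D) gives a majorant $G$ of all the $q_mUU^*q_m$, of norm $\lesssim1$ in $L^{p/2(n_2-\beta)}$. Hence
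$$
|\ip{S_m\xi}\eta|\leq\|b\xi\|\,\|(YGY^*)^{1/2}\eta\|,\qquad
\|(YGY^*)^{1/2}\|_{p/\gamma}\lesssim\Delta(z).
$$
If $n_2<\beta$, then $0<n_1-\gamma<\beta<p/2$, and we argue in the same way with $Y^*$ in place of $Y'$.
\end{proof}

\section{Almost uniform differentiability of $t\mapsto f(A+tK)$}

\subsection{Statements of the main results}

We return to a general triple $(\M,A,K)$. The first result is the maximal inequality.

\begin{theorem}\label{max}
Let $n\geq1$, $\max(n,2)<p<\infty$ and $K=K^*\in L^p(\M)$. Let $f\in C_c^{n-1}(\R)$ be real with $f^{(n-1)}$ Lipschitz. There is $a\in L^{p/n}(\M)_+$ such that
$$
-|t|^na\leq R_n(t;f)\leq|t|^na\quad(t\in\R),\qquad
\|a\|_{p/n}\leq c_{p,n}\|f^{(n)}\|_\infty\|K\|_p^n .
$$
If $A$ and $K$ are bounded, the assumption of compact support can be dropped.
\end{theorem}

Suppose now that $\tau(1)=1$, and let $\mu(I)=\tau(P_I)$ be the spectral distribution of $A$. We say that $\varphi$ has a \emph{bilaterally almost uniform} (b.a.u.) \emph{expansion of order $n$} if there are $D_0,\dots,D_n\in L^0(\M)$ with the following property. For every $\delta>0$ there is a projection $e\in\M$ with $\tau(1-e)<\delta$ and
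$$
\Big\|e\Big(f(A+tK)-\sum_{k=0}^nt^kD_k\Big)e\Big\|_\infty=o(t^n)\qquad(t\to0).
$$
Such an expansion also holds in measure, so its coefficients are unique. We say that $f$ is \emph{Peano differentiable of order $n$} at $x$ if $f(x')=T_x(x')+o(|x'-x|^n)$ as $x'\to x$, for some polynomial $T_x$ of degree at most $n$. This holds if $f$ is $n$ times differentiable at $x$.

\begin{theorem}\label{au}
Let $(n,p)$ satisfy \eqref{range}. Let $\mu$ be a probability measure on $\R$ and let $f:\R\to\R$ be bounded and Borel. Consider the following statements.
\begin{enumerate}[\rm(i)]
\item $f$ is Peano differentiable of order $n$ at $\mu$-almost every point.
\item For every $(\M,\tau)$ with $\tau(1)=1$, every $A$ with distribution $\mu$ and every $K=K^*\in L^p(\M)$, the function $t\mapsto f(A+tK)$ has a b.a.u.\ expansion of order $n$.
\end{enumerate}
Then {\rm(i)} implies {\rm(ii)}, and the converse holds if $f$ is continuous. Under {\rm(i)}, the coefficient $D_k$ is the limit in measure of multiple operator integrals $\Gamma(g_N^{[k]})$, where $g_N\in C_c^n(\R)$ has the same jet as $f$ on a compact set of $\mu$-measure tending to $1$.
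\end{theorem}

When $A$ and $K$ are bounded, only the values of $f$ on a bounded interval matter. With the classical differentiation theorems for monotone and convex functions, we obtain the following.

\begin{corollary}
Let $\tau(1)=1$.
\begin{enumerate}[\rm(a)]
\item If $\mu$ is absolutely continuous, $f$ has bounded variation and $K\in L^2(\M)$, then $\varphi$ has a b.a.u.\ expansion of order $1$.
\item If $\mu$ is absolutely continuous, $f$ is convex and $A,K$ are bounded, then $\varphi$ has a b.a.u.\ expansion of order $2$.
\item If $\lambda$ is not an eigenvalue of $A$ and $K$ is bounded, then the spectral projection $1_{(-\infty,\lambda]}(A+tK)$ has b.a.u.\ expansions of all orders.
\end{enumerate}
\end{corollary}

The last result shows that the exponent $\max(n,2)$ cannot be lowered in either theorem.

\begin{theorem}\label{sharp}
Let $n\geq1$ and $1\leq p<\max(n,2)$. In the hyperfinite $\mathrm{II}_1$ factor $\M$ there are a bounded selfadjoint $A$ and $K\in L^p(\M)_+$, and there are $0\leq f\in C_c^n(\R)$ and $\delta_0>0$, such that $t^{-n}f(A+tK)\to0$ in measure but
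$$
\limsup_{t\downarrow0}\,t^{-n}\|ef(A+tK)e\|_\infty=\infty
$$
for every projection $e$ with $\tau(1-e)<\delta_0$. In particular, $\varphi$ has no b.a.u.\ expansion of order $n$, and the operators $t^{-n}f(A+tK)$, $t>0$, have no common majorant in $L^0(\M)$.
\end{theorem}

\subsection{Auxiliary lemmas}

We first estimate the remainders of a single piece $f_j$. Put $\kappa=1$ if $n$ is even and $\kappa=1/2$ if $n$ is odd.

\begin{lemma}\label{single}
Let $(\M,A,K)$ be elementary, $\max(n,2)<p<\infty$ and $\|K\|_p=1$. For $t\neq0$, $j\in\Z$ and $u=2^{-j}t$,
\begin{align}
|\ip{R_n(t;f_j)\xi}\eta|&\lesssim M_j|u|^{n-\kappa}\,|\xi|_{n/2}\,|\eta|_{n/2-\kappa},\label{rough}\\
|\ip{R_{n+1}(t;f_j)\xi}\eta|&\lesssim M_j|u|^{n+\eps}\,|\xi|_{n/2+\eps}\,|\eta|_{n/2}.\label{smooth}
\end{align}
\end{lemma}

\begin{proof}
For $\zeta\in C_j$, put $r_t=y(\zeta-A-tK)^{-1}$. This is a contraction, and it satisfies the last estimate of \eqref{A1} for the norm of $\mathcal H$, by the spectral theorem. Let $\rho_m=r_t-\sum_{i<m}u^ir(Kr)^i$. The resolvent identity $r_t-r=ur_tKr=urKr_t$ gives $\rho_{m+1}=u\rho_mKr=urK\rho_m$. Moreover,
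\begin{equation}\label{Rm}
R_m(t;f_j)=\frac1{2\pi i}\int_{C_j}f_j(\zeta)\rho_m\frac{d\zeta}y .
\end{equation}
We have $\|\rho_1\|\leq2$, $\rho_1=ur_tKr$ and $\rho_2=u\rho_1Kr=urK\rho_1=u^2rKr_tKr$. The norm of $W_1^{-\alpha'/2}XW_1^{-\alpha/2}$ is a log-convex function of $(\alpha,\alpha')$. By \eqref{A1} and \eqref{scale}, we deduce
\begin{align}
|\ip{\rho_1\xi}\eta|&\lesssim|u|^\alpha|\xi|_\alpha\|\eta\|&&(0\leq\alpha\leq1),\label{rho1}\\
|\ip{\rho_2\xi}\eta|&\lesssim|u|^{\alpha+\alpha'}|\xi|_\alpha|\eta|_{\alpha'}&&(\alpha,\alpha'\leq1\leq\alpha+\alpha').\label{rho2}
\end{align}
Also $|(Kr)^k\xi|_\alpha\lesssim|r\xi|_{k+\alpha}$ for $k\geq1$, and likewise with $r^*$.

If $n=2k$, write
$$
\rho_n=u^{n-1}(rK)^{k-1}\rho_1(Kr)^k,\qquad\rho_{n+1}=u^n(rK)^k\rho_1(Kr)^k,
$$
and use \eqref{rho1} with $\alpha=0$ and $\alpha=\eps$ respectively. If $n=2k+1\geq3$, write
$$
\rho_n=u^{2k}(rK)^k\rho_1(Kr)^k,\qquad\rho_{n+1}=u^{2k}(rK)^k\rho_2(Kr)^k,
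$$
and use \eqref{rho1} with $\alpha=1/2$ and \eqref{rho2} with $(\alpha,\alpha')=(1/2+\eps,1/2)$. We obtain \eqref{rough} and \eqref{smooth} for the integrands in \eqref{Rm}, with $r\xi$ and $r^*\eta$ in place of $\xi$ and $\eta$. For $\rho_n$ with $n=2$, the last factor is instead $\|r^*\eta\|+\|r_t^*\eta\|$. We integrate using the Cauchy--Schwarz inequality and \eqref{A1}.

If $n=1$, we integrate first and interpolate afterwards. The formulas above for $\rho_1$ and $\rho_2$ have a resolvent at each end. They give \eqref{rho1} for $R_1(t;f_j)/M_j$ with $\alpha=1$, and \eqref{rho2} for $R_2(t;f_j)/M_j$ at $(1,0)$, $(0,1)$ and $(1,1)$. The case $\alpha=0$ of \eqref{rho1} is the trivial bound $\|f_j(A+tK)-f_j(A)\|\leq2M_j$. Log-convexity concludes the proof.
\end{proof}

The next lemma is scalar. It encloses $f$ between two functions of class $C^n$.

\begin{lemma}\label{whitney}
Assume {\rm(i)} in Theorem \ref{au} and let $\delta>0$. There are a compact set $F$ with $\mu(F)>1-\delta$, a function $g\in C_c^n(\R)$ and a function $h$ such that $|f-g|\leq h$. Moreover, $h$ is the limit in $C^n$-norm of smooth functions $h_N$ which vanish near $F$ and equal a fixed constant outside a fixed compact set.
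\end{lemma}

\begin{proof}
The suprema of the normalized Peano remainders over small neighbourhoods are universally measurable. By Egorov's theorem, there is a compact $F$ with $\mu(F)>1-\delta$ on which the expansions hold uniformly and have bounded coefficients. For $x,x'\in F$, the polynomial $T_x-T_{x'}$ is then uniformly $o(|x-x'|^n)$ on $[x,x']$. By Markov's inequality for polynomials, its $k$th derivative is $o(|x-x'|^{n-k})$ there. Whitney's extension theorem \cite{Whi} gives $g\in C_c^n(\R)$ with Taylor polynomial $T_x$ at every $x\in F$. Thus $|f-g|=o(d^n)$ as $d=\dist(\cdot,F)\to0$.

For $i\geq1$, choose smooth $\chi_i\geq0$ equal to $1$ on $\{2^{-i}\leq d\leq2^{1-i}\}$, supported in $\{2^{-i-1}\leq d\leq2^{2-i}\}$, with $\|\chi_i^{(k)}\|_\infty\lesssim2^{ik}$. Choose a smooth $\chi_0\geq0$ equal to $1$ on $\{d\geq1\}$ and vanishing near $F$. Let $c_i$ be the supremum of $|f-g|$ on $\{\chi_i=1\}$. Then $c_i=o(2^{-in})$ and the supports have bounded overlap. So $h_N=\sum_{i\leq N}c_i\chi_i$ converges in $C^n$-norm, and its limit majorizes $|f-g|$.
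\end{proof}

The last lemma is the building block of the counterexample. For a vector $\psi$, let $[\psi]$ be the positive rank one operator $\ip\cdot\psi\psi$.

\begin{lemma}\label{matrix}
Let $N\geq4$ and $N^{-1/2}\leq\theta\leq1/2$. Let $v_0,\dots,v_N$ be an orthonormal basis of $\mathbb C^{N+1}$. Put $A_Nv_0=0$, $A_Nv_i=4^{-i}v_i$ for $i\geq1$, and $K_N=[\xi]$, where $\xi=v_0+N^{-1/2}\sum_{i\geq1}v_i$. For $1\leq j\leq N$, let $\lambda_j=(1+\theta)4^{-j}$. There are $0<s_j\leq\lambda_j$ and vectors $\psi_j$ such that
$$
(A_N+s_jK_N)\psi_j=\lambda_j\psi_j,\qquad1\leq\|\psi_j\|\lesssim1 .
$$
Moreover, the vectors $\phi_j=\theta\sqrt N(\psi_j-\psi_{j-1})$, $2\leq j\leq N$, satisfy $\|\phi_j\|\geq5/6$ and $\|\sum_j[\phi_j]\|\lesssim1$.
\end{lemma}

\begin{proof}
Take
$$
\psi_j=\lambda_j(\lambda_j-A_N)^{-1}\xi=v_0+N^{-1/2}\sum_{i\geq1}b_{i-j}v_i,\qquad
b_k=\frac{1+\theta}{1+\theta-4^{-k}} .
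$$
We have $b_0=1+1/\theta$ and $\sum_{k<0}|b_k|<1$. For $k\geq1$, we have $1\leq b_k\leq4/3$ and $b_k-1\lesssim4^{-k}$. Hence $\|\psi_j\|\lesssim1$ and $\ip{\psi_j}\xi\geq1$, and $s_j=\lambda_j/\ip{\psi_j}\xi$ has the required properties. The coefficient of $v_i$ in $\phi_j$ is $c_{i-j}$, where $c_k=\theta(b_k-b_{k+1})$. Since $c_0\geq5/6$ and $\sum|c_k|\lesssim1$, the last assertion follows from Young's inequality.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{max}]
First let $f$ be a Schwartz function. By Remark \ref{reduction} and homogeneity, we may assume that the triple is elementary, $\|K\|_p=1$ and $\|f^{(n)}\|_\infty=1$.

Proposition \ref{trunc} and Lemma \ref{single} involve boundedly many operators $b\in\M$ with $\|b\|_{p/\alpha}\lesssim1$, where $0<\alpha<p/2$ depends on $b$. They are the two operators given by the proposition and the $W_\alpha^{1/2}$. Define $w\geq0$ by
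$$
w^p=\tau(1)^{-1}+\sum|b|^{p/\alpha}.
$$
Then $w$ is invertible and $\|w\|_p\lesssim1$. By operator monotonicity, $\|b\xi\|\leq\|w^\alpha\xi\|$ for each of these $b$.

Let $t\neq0$ and $X=t^{-n}R_n(t;f)$. For $\lambda>0$, choose $m$ with $2^m\leq\lambda|t|<2^{m+1}$. We have
\begin{equation}\label{split}
X=\sum_{j<m}t^{-n}R_n(t;f_j)+D_n(F_m)+\sum_{j\geq m}t^{-n}R_{n+1}(t;f_j).
\end{equation}
We apply \eqref{rough}, Proposition \ref{trunc} and \eqref{smooth} to the three terms, with $M_j\lesssim2^{jn}$. Summing the geometric series, we find that $\widetilde X=w^{-n/2}Xw^{-n/2}$ satisfies
$$
|\ip{\widetilde X\xi}\eta|\lesssim
\lambda^\kappa\|\xi\|\,\|w^{-\kappa}\eta\|
+\|w^\eps\xi\|\,\|w^{-\eps}\eta\|
+\lambda^{-\eps}\|w^\eps\xi\|\,\|\eta\|
$$
for every $\lambda>0$. Let $e_k=1_{[2^k,2^{k+1})}(w)$. For $k\geq l$, the choice $\lambda=2^{(k+l)/2}$ gives
$$
\|e_k\widetilde Xe_l\|\lesssim2^{-\eps|k-l|/2}.
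$$
Since $\widetilde X$ is selfadjoint, this also holds for $k<l$. Schur's test yields $\|\widetilde X\|\lesssim1$, that is, $\pm X\leq Cw^n$. As $w$ does not depend on $t$, we may take $a=Cw^n$.

We record a further estimate for later use. Summing \eqref{smooth} over all $j$ gives
$$
\|w^{-n/2}R_{n+1}(t;f)w^{-n/2-\eps}\|\leq C_f|t|^{n+\eps},
$$
where $C_f\lesssim\sum2^{-j(n+\eps)}M_j<\infty$. By selfadjointness and log-convexity, the same bound holds with $w^{-(n+\eps)/2}$ on both sides. By Remark \ref{reduction}, for a general triple and a Schwartz function $f$, there is therefore $a'\in L^{p/(n+\eps)}(\M)_+$ with
\begin{equation}\label{holder}
\pm R_{n+1}(t;f)\leq|t|^{n+\eps}a'\qquad(t\in\R).
\end{equation}

Now let $f$ be as in the statement. Its mollifications converge in $C^{n-1}$-norm, and their $n$th derivatives are bounded by $\|f^{(n)}\|_\infty$. Their remainders converge by \eqref{PSS}, and we take a weak cluster point of the majorants.

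Finally, let $A$ and $K$ be bounded and let $f$ have arbitrary support. For $|t|\leq T$, the spectra of the $A+tK$ lie in an interval $[-L,L]$. Subtract from $f$ its Taylor polynomial of degree $n-1$ at $0$, and cut off smoothly at scale $L$. This does not change $R_n(t;f)$ for $|t|\leq T$, and it multiplies $\|f^{(n)}\|_\infty$ by at most a constant. Let $T\to\infty$ and take a weak cluster point again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{au}]
\emph{Step 1: functions of class $C^n$.}
Let $g\in C_c^n(\R)$ be real. We show that $g(A+tK)$ has a b.a.u.\ expansion with coefficients $D_k(g)$. Write $g=\sum g_i$, where $g_i\in C_c^\infty(\R)$ and $\|g_i\|_{C^n}=O(4^{-i})$. It suffices to find a projection $e$, with $\tau(1-e)$ as small as we wish, such that
\begin{equation}\label{dom}
\begin{gathered}
\sup_{t\neq0}|t|^{-n}\|eR_{n+1}(t;g_i)e\|_\infty=O(2^{-i}),\\
\|eR_{n+1}(t;g_i)e\|_\infty=o(t^n)\quad\text{for each }i.
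\end{gathered}
\end{equation}

Let $p>\max(n,2)$. By Theorem \ref{max} and \eqref{PSS}, we have $\pm R_{n+1}(t;g_i)\leq|t|^na_i$ with $\|a_i\|_1=O(4^{-i})$. Let $a_i'$ be given by \eqref{holder} for $g_i$. The operator
$$
\sum_i2^ia_i+\sum_i2^{-i}(1+\|a_i'\|_1)^{-1}a_i'
$$
is integrable. Its spectral projection on $[0,L]$, for large $L$, satisfies \eqref{dom}.

Let $(n,p)=(1,2)$ and let $f$ be one of the $g_i$. For $x\in L^1(\M)$ and $y=2^j$, put
$$
\Phi_j(x)=\int_{C_j}r^*xr\,\frac{|d\zeta|}{2\pi y}=y\int_\R e^{-2y|s|}e^{isA}xe^{-isA}\,ds .
$$
This is an average of ergodic means. By Yeadon's weak type $(1,1)$ inequality \cite{Yea} (see also \cite[Section 4]{JX}), there is a projection $e$, with $\tau(1-e)$ as small as we wish, such that $\sup_j\|e\Phi_j(K^2)e\|_\infty<\infty$. From \eqref{Rm} and $\rho_2=u^2rKr_tKr$ we get
$$
\pm R_2(t;f_j)\leq t^24^{-j}M_j\Phi_j(K^2).
$$
Summing over $j$ gives the second part of \eqref{dom}. Now use \eqref{split} with $\lambda=1$, and the bound $\|R_1(t;f_j)\|_\infty\leq2M_j$ for $j<m$. We obtain
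$$
\|e(t^{-1}R_1(t;f)-D_1(F_m))e\|_\infty\leq C_e\|f'\|_\infty .
$$
By Proposition \ref{trunc} and the argument that gave \eqref{holder}, the operators $\pm D_1(F_m)$ have a common majorant $a_i$ with $\|a_i\|_2=O(4^{-i})$. It also majorizes $\pm D_1(f)$, on letting $m\to-\infty$. Intersecting $e$ with a spectral projection of $\sum2^ia_i$ gives \eqref{dom}.

\emph{Step 2: the error term.}
Assume (i), fix $\delta>0$, and take $F,g,h,h_N$ from Lemma \ref{whitney}. Step 1 applies to $h$ and $h_N$, which differ from functions of $C_c^n(\R)$ by a constant. We claim that the support of $D_k(h)$ has trace at most $(k+1)\delta$, for $0\leq k\leq n$.

The distribution of $A+tK$ converges weakly to $\mu$ as $t\to0$, by the resolvent identity. The support of $h_N$ is closed and disjoint from $F$. Hence the support of $h_N(A+tK)$ has trace at most $\delta$ for small $t$. By Step 1,
$$
D_k(h_N)=\lim_{t\to0}\frac1{k!\,t^k}\sum_{l=0}^k(-1)^{k-l}\binom kl h_N(A+ltK)
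$$
in measure. Also $D_k(h_N)\to D_k(h)$ in measure, by \eqref{PSS}. The trace of the support is subadditive, and it is lower semicontinuous for convergence in measure \cite{FK}. The claim follows.

Choose $e$ orthogonal to the supports of the $D_k(h)$ and such that the expansions for $g$ and $h$ hold uniformly on $e$. We can do this with $\tau(1-e)\lesssim\delta$. Then $\|eh(A+tK)e\|_\infty=o(t^n)$. Since $\pm(f-g)(A+tK)\leq h(A+tK)$, we conclude that
\begin{equation}\label{local}
\Big\|e\Big(f(A+tK)-\sum_{k=0}^nt^kD_k(g)\Big)e\Big\|_\infty=o(t^n).
\end{equation}

\emph{Step 3: the coefficients.}
Let $g_N$ and $e_N$ correspond to $\delta=2^{-N}$, and put $e_N'=\bigwedge_{N'\geq N}e_{N'}$. Then $\tau(1-e_N')\lesssim2^{-N}$. By \eqref{local},
$$
e_N'\big(D_k(g_{N'})-D_k(g_N)\big)e_N'=0\qquad(N'\geq N).
$$
So this difference has support of trace at most $2\tau(1-e_N')$. Hence $D_k(g_N)$ converges in measure to some $D_k$, and $e_N'D_ke_N'=e_N'D_k(g_N)e_N'$. With \eqref{local}, this proves (ii).

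Conversely, let $f$ be continuous. Apply (ii) with $\M=L^\infty(\mu)$, $A(x)=x$ and $K=1$. For $\mu$-almost every $x$, we obtain $f(x+t)=\sum t^kD_k(x)+o(t^n)$ along rational $t$. By continuity this holds along real $t$, which is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $q$ with $p<q<\max(n,2)$. For $N\geq4$, put $\Lambda=N^{1/q}$. Put $\theta=N^{-1/2}$ if $n=1$, and $\theta=1/2$ otherwise. As $N\to\infty$, for the normalized trace,
\begin{equation}\label{params}
\|\Lambda K_N\|_p\to0,\qquad\theta\Lambda\to\infty,\qquad
G=\frac{(\theta\Lambda)^n}{\theta^2N}\to\infty .
\end{equation}
Let $\M$ be the infinite tensor product of matrix algebras of sizes $N_m+1$. We put
$$
A=\sum_m\epsilon_mA_{N_m},\qquad K=\sum_m\Lambda_mK_{N_m},
$$
where the $m$th terms act in the $m$th factor. Subscripts such as $<m$ indicate partial sums. By \eqref{params}, we can choose the $N_m$ successively so that
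$$
\|\Lambda_mK_{N_m}\|_p\leq2^{-m},\quad
\theta_m\Lambda_m\geq8\|K_{<m}\|_\infty,\quad
G_m\geq4^m,\quad N_m\geq4^m .
$$

We now choose the $\epsilon_m\in(0,2^{-m})$ and the function. At stage $m$, we drop the index $m$ from $N,\theta,\Lambda$. Let $S$ be the finite spectrum of $A_{<m}$. We require $4\epsilon_m$ to be smaller than the gaps of $S$. With the notation of Lemma \ref{matrix}, put
$$
\eta_j=\epsilon_m\theta4^{-j},\qquad t_j=\epsilon_ms_j/\Lambda\leq2\eta_j/(\theta\Lambda).
$$
Fix a smooth $\chi\geq0$, supported in $[-1/2,1/2]$ and equal to $1$ on $[-1/4,1/4]$. Define
$$
h_m(x)=2^{-m}\sum_{x'\in S}\sum_{j=1}^N\eta_j^n\,\chi\Big(\frac{x-x'-\epsilon_m\lambda_j}{\eta_j}\Big).
$$
The bumps have disjoint supports, so $\|h_m\|_{C^n}\lesssim2^{-m}$. These supports are at positive distance from $\sigma(A_{\leq m})$. Being smooth with compact support, $h_m$ is operator Lipschitz. We can therefore take the later $\epsilon$'s so small that $h_m$ vanishes near $\sigma(A)$ and
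\begin{equation}\label{tail}
\|h_m(A+t_jK)-h_m(A_{\leq m}+t_jK)\|_\infty\leq t_j^n\qquad(1\leq j\leq N).
\end{equation}
Let $f=\sum h_m$. Then $0\leq f\in C_c^n(\R)$ and $f=o(d^n)$ as $d=\dist(\cdot,\sigma(A))\to0$.

For smooth compactly supported $g$, the derivative of $\tau(g(A+tK))$ is $\tau(g'(A+tK)K)$. By approximation, $\tau(d(A+tK))\leq|t|\,\|K\|_1$. It follows that $t^{-n}f(A+tK)\to0$ in measure.

Let $\pi_m$ be the product of the kernel projections of the $K_{N_i}$, $i>m$. Then $\tau(\pi_m)\geq1/2$. The operator $A_{\leq m}+t_jK$ commutes with $[\psi_j]\pi_m$, and on its range it equals $A_{<m}+t_jK_{<m}+\epsilon_m\lambda_j$. The spectrum of the latter is within $t_j\|K_{<m}\|_\infty\leq\eta_j/4$ of $S+\epsilon_m\lambda_j$. With \eqref{tail} and $f\geq h_m\geq0$, we get, for some $c>0$ depending only on $n$,
$$
t_j^{-n}f(A+t_jK)\geq c\,2^{-m}(\theta\Lambda)^n[\psi_j]\pi_m-1 .
$$

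Suppose that $\|ef(A+tK)e\|_\infty=O(t^n)$ as $t\downarrow0$. For large $m$, uniformly in $j$, we then have $\|e[\psi_j]\pi_me\|_\infty=O(2^m(\theta\Lambda)^{-n})$. Since $[\phi_j]\leq2\theta^2N([\psi_j]+[\psi_{j-1}])$, it follows that
$$
\|e[\phi_j]\pi_me\|_\infty=O(2^m/G_m)=O(2^{-m}).
$$
Each of these $N-1$ operators has support of trace at most $1/(N+1)$. So $\Theta_m=\sum_j[\phi_j]\pi_m$ satisfies $\tau(e\Theta_m)\to0$. On the other hand, Lemma \ref{matrix} gives $\tau(\Theta_m)\geq1/6$ and $\|\Theta_m\|_\infty\leq C$ for an absolute constant $C$. Hence $\tau(1-e)\geq\delta_0:=1/(6C)$.

Finally, a b.a.u.\ expansion of order $n$ would have zero coefficients, because of the convergence in measure. Either such an expansion or a common measurable majorant would produce projections $e$ as above with $\tau(1-e)$ arbitrarily small. This is impossible.
\end{proof}

\end{document}
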